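\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}

\newcommand{\DPre}{\mathsf{DPre}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Rot}{\mathsf{Rot}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Func}{\mathsf{Func}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\zrel}{z_{\mathrm{rel}}}
\newcommand{\tmax}{t_{\max}}

\title{Sensitivity of the Lempel--Ziv Factorization\\ in Terms of the Number of Phrases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lempel--Ziv (LZ) factorization cuts a string into phrases copied from earlier text.
Shibata and Fujie recently proved that reversing a string of length $n$, deleting a prefix, or rotating it can multiply the number of phrases by $\Theta(\log n)$.
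Their examples have $\Theta(\sqrt n)$ distinct characters and at least as many phrases, and their upper bound grows with $n$ however few phrases the string has.

In this paper, we remove the dependence on $n$.
Each of the three operations turns a string with $z$ phrases into one with at most $z\cdot 2^{O(\sqrt{\log z})}$ phrases, whatever its length and alphabet.
We show that this is optimal up to the constant in the exponent, even for binary strings.
The same factor $2^{\Theta(\sqrt{\log z})}$ is the worst-case loss of the LZ factorization against collage systems and relative LZ encodings of size $z$.

For $z\ge n^{\epsilon}$, we determine all five factors up to a constant for every alphabet size $\sigma\ge2$: they are $\Theta(\log(n/(z\lceil\log_\sigma z\rceil)))$.
In particular, the $\Theta(\log n)$ bounds hold for binary strings.
\end{abstract}

\section{Introduction}

A \emph{highly repetitive string} consists mostly of copies of its own parts, and it can be exponentially longer than its compressed form.
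\emph{Repetitiveness measures}~\cite{Navarro21} describe how small that form can be.
The best-known one is the number $z(T)$ of phrases in the \emph{Lempel--Ziv (LZ) factorization}~\cite{ZL77} of a string $T$.
Since LZ phrases are copied from the left, $z$ can increase when the string is reversed or rotated, or when a prefix is deleted.
The largest factor of increase is the \emph{sensitivity} of $z$ to the operation~\cite{AFI23}.
Shibata and Fujie~\cite{SF26} proved that all three sensitivities are $\Theta(\log n)$ for strings of length $n$.
We study two questions that their theorem leaves open.

The first question is whether the \emph{length} is the right parameter.
For an exponentially compressible string, a factor of $\log n$ allows the number of phrases to be squared.
On the other hand, the examples of~\cite{SF26} have $z\in\Theta(\sqrt n)$, so they are also consistent with a general bound of $O(\log z)$.
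This leaves the true factor for $z$ phrases anywhere between $\log z$ and $z$.

The second question concerns the \emph{alphabet} and the \emph{compression ratio}.
The examples of~\cite{SF26} use $\Theta(\sqrt n)$ distinct characters.
They do not directly give the sensitivity for binary strings, or for strings that compress only slightly.

\paragraph*{Our Contributions}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
Phrases $k$ and Length $n$ & Alphabet & Lower Bound & Upper Bound & Reference\\
\hline
$k\in\Theta(\sqrt n)$ & $\sigma\in\Theta(\sqrt n)$ & $\Omega(\log n)$ & $O(\log n)$ & \cite{SF26}\\
\hline
$n\ge4^k$ & any $\sigma\ge2$ & $\Omega(2^{\sqrt{\lg k}})$ & $O(2^{16\sqrt{\lg k}})$ & Theorem~\ref{thm:few}\\
$k\le\operatorname{polylog}n$ & any $\sigma\ge2$ & $2^{\Omega(\sqrt{\log k})}$ & $O(2^{16\sqrt{\lg k}})$ & Theorem~\ref{thm:few}\\
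$k\ge n^\epsilon$ & any $\sigma\ge2$ & $\Omega(\log\Lambda)$ & $O(\log\Lambda)$ & Theorem~\ref{thm:many}\\
\hline
\end{tabular}
\caption{Worst-case factors for strings of length at most $n$ with at most $k$ phrases, where $\Lambda=n/(k\lceil\log_\sigma k\rceil)\ge2$.
Each row applies to prefix deletion, reversal, rotation, collage systems, and relative LZ.
The upper bounds in the last three rows hold for all $n$ and $k$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our bounds. They are of three kinds.
\begin{enumerate}
\item \textbf{An upper bound independent of the length.}
If $z(T)\le k$, then the reversal of $T$, every substring of $T$, and every rotation of $T$ have at most $k\cdot2^{O(\sqrt{\log k})}$ phrases.
More generally, this holds for every string with a collage system of size $k$.
Thus a sensitivity of order $\log n$ requires $2^{\Omega((\log\log n)^2)}$ phrases.

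\item \textbf{A matching lower bound.}
For each operation, we construct binary strings with at most $k$ phrases on which the operation produces $\Omega(k\cdot2^{\sqrt{\lg k}})$ phrases.
Hence the answer to the first question is $2^{\Theta(\sqrt{\log k})}$.
In particular, no bound of the form $\operatorname{polylog}k$ holds.

\item \textbf{Tight bounds for every alphabet.}
For $k\ge n^\epsilon$, the factor is $\Theta(\log\Lambda)$ for every alphabet size.
This includes $\Theta(\log n)$ for binary strings.
\end{enumerate}
The first two items are our main result and need new arguments.
The third combines the strings of~\cite{SF26} with known techniques.
Our bounds do not match throughout the range between $\operatorname{polylog}n$ and $n^\epsilon$ phrases, and we do not determine the constant in the exponent.

\subsection*{Related Works}

Akagi et al.~\cite{AFI23} introduced sensitivity for single-character edits.
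Bannai et al.~\cite{Bannai26} studied reversal and gave a lower bound of $3$ and an upper bound of $O(\log n)$ for $z$.
The closest work to ours is that of Shibata and Fujie~\cite{SF26}, who closed this gap with the bit-reversal permutation.
They also showed how to pass between lower bounds for prefix deletion, reversal, collage systems, and relative LZ, and we reuse these reductions.

The upper bounds in~\cite{Bannai26,SF26} rest on comparing $z$ with a symmetric measure such as the substring complexity $\delta$~\cite{RRRS13,KNP23}.
No bound in terms of $\delta$ alone is possible, since Fibonacci strings have $\delta\in O(1)$ and $z\in\Theta(\log n)$~\cite{NOP21,Navarro21}.
The standard elimination of truncation rules does give a length-free bound, but only $O(k^2)$ phrases (Lemma~\ref{lem:quadratic}).
We know of no earlier subquadratic bound.
Our proof pushes cut points backwards through the phrases, as Farach and Thorup~\cite{FT98} do for compressed pattern matching.
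Its recurrence is in the spirit of the analysis of path compression by Seidel and Sharir~\cite{SS05}.

Variants of the bit-reversal strings were later used to separate the LZ factorization from LZ-End and grammars~\cite{Bille26} and from LZRR~\cite{Fujie26}.
Bille et al.~\cite{Bille26} make their separation binary by using codewords with recognizable headers that cost $O(1)$ phrases each.
Our alphabet reduction follows this idea.
The quantity $\log(n/(z\log_\sigma z))$ appears in the comparison of overlapping and non-overlapping factorizations by Kosolobov and Shur~\cite{KS19}.

\section{Preliminaries}

\subsection{Basic Notations}

We write $\lg$ for the binary logarithm, and $[a,b]$ and $[a,b)$ for closed and half-open intervals of integers.
Positions start at $0$.
The \emph{content} of an interval of positions is the substring found there.
The reversal of $T$ is $T^R$, and $\varepsilon$ is the empty string.

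\subsection{Lempel--Ziv Factorization}

In an \emph{LZ-like factorization}, every phrase is a single character or has an occurrence starting at an earlier position.
This occurrence may overlap the phrase.
The \emph{LZ factorization} takes the longest possible phrase at each step from left to right.
Its size $z(T)$ is the minimum size of an LZ-like factorization of $T$.
Consequently, $z(U)\le z(UV)\le z(U)+z(V)$, and $z(UV)\le z(U)+1$ if $V$ occurs in $U$.
Also, $T$ has at most $z(T)$ distinct characters.

\begin{property}\label{pro:leftmost}
Every leftmost occurrence of a nonempty string contains the first position of an LZ phrase.
Every LZ phrase except the last, extended by the next character, is a leftmost occurrence.
\end{property}

The first statement holds because a phrase of length at least two occurs earlier, and the second holds by greediness.

\subsection{Other Repetitiveness Measures and Compression Methods}

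\paragraph*{Collage Systems}
A \emph{collage system}~\cite{Kida03} is a list of rules, each defining a string called its \emph{expansion}.
An expansion is a character, the concatenation of two earlier expansions, a power of an earlier expansion, or a substring (\emph{truncation}) of an earlier expansion.
The system derives its last expansion, and $c(T)$ is the least number of rules needed to derive $T$.
Reversing every rule shows that $c(T^R)=c(T)$.
It is known that $c(T)\in O(z(T))$~\cite{NOP21}.

\begin{lemma}[\cite{SF26}]\label{lem:list}
If a collage system has $c$ rules and $Y$ is the concatenation of its expansions in order, then $z(Y)\le2c$.
\end{lemma}
\begin{proof}
A character or a truncation needs one phrase, and a concatenation needs two.
A power needs one phrase for its first period and one overlapping phrase for the rest.
\end{proof}

\paragraph*{Relative LZ Factorization}
Let $z(T\mid S)$ be the least number of factors in a factorization of $T$ into characters and substrings of $S$.
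As in~\cite{SF26}, let $\zrel(T)=\min_S\{z(S)+z(T\mid S)\}$.
Note that $z(ST)\le z(S)+z(T\mid S)$.

\subsection{Sensitivities}

Let $n,k,\sigma\ge2$ be integers, and let $S$ and $T$ range over strings on the alphabet $[0,\sigma)$.
We define
\begin{align*}
\DPre(n,k,\sigma)&=\max\{z(T)/k : |ST|\le n,\ z(ST)\le k\},\\
\Rev(n,k,\sigma)&=\max\{z(T^R)/k : |T|\le n,\ z(T)\le k\},\\
\Rot(n,k,\sigma)&=\max\{z(TS)/k : |ST|\le n,\ z(ST)\le k\},\\
\Col(n,k,\sigma)&=\max\{z(T)/k : |T|\le n,\ c(T)\le k\},\\
\Rel(n,k,\sigma)&=\max\{z(T)/k : |T|\le n,\ \zrel(T)\le k\}.
\end{align*}
Throughout, $\Func$ stands for any one of these five functions, and
\[
\Lambda=\frac{n}{k\lceil\log_\sigma k\rceil}.
\]
Hidden constants are absolute unless stated otherwise.

\begin{lemma}\label{lem:substring}
In each of the five definitions, the string in the numerator is a substring of some $Y$ with $z(Y)\in O(k)$.
\end{lemma}
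\begin{proof}
By Lemma~\ref{lem:list}, it suffices to give a collage system with $O(k)$ rules for that string.
Both $c(T)$ and $c(TS)$ are at most $c(ST)+3\in O(z(ST))$.
This covers $\DPre$ and $\Rot$, and it covers $\Rel$ by taking $S$ to be an optimal reference.
For $\Rev$, use $c(T^R)=c(T)\in O(z(T))$.
The case of $\Col$ is immediate.
\end{proof}

\section{Construction and Proof Overview}

This section defines the strings for the lower bound, explains the plan of both proofs, and proves two general lemmas.

\subsection{String Construction}\label{sec:construction}

Fix an integer $K\ge2$ and a special character $*$.
A \emph{gadget} consists of strings $A_1,\dots,A_t$ and a sequence of strings $P_1,\dots,P_m$, called \emph{probes}.
Each $P_j{*}$ must be a prefix of one of the strings $A_f$.

The gadget of order $0$ has one string $A_1=(\mathtt a{*})^K$ and the probes $P_j=(\mathtt a{*})^{j-1}\mathtt a$ for $j\in[1,K]$.

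Suppose that the gadget of order $h$ is given.
For each of its characters $a\ne*$ and each $i\in[1,K]$, we introduce two new characters $a'_i$ and $a''_i$, which we say have \emph{index} $i$.
Let $Z_0=*$.
For $i=1,\dots,K$, define morphisms $\varphi_i,\psi_i$ and a string $Z_i$ by
\[
\varphi_i(a)=a'_i,\quad \varphi_i(*)=Z_{i-1},\qquad
\psi_i(a)=a''_i,\quad \psi_i(*)=*,\qquad
Z_i=\prod_{f=1}^{t}\varphi_i(A_f^R)\,\psi_i(A_f).
\]
For $j\in[1,m]$, choose $f$ such that $A_f$ starts with $P_j{*}$.
Then $\varphi_i(A_f^R)$ ends with $Z_{i-1}\varphi_i(P_j^R)$.
Hence $Z_i$ has a suffix $Z_{i-1}E_{i,j}$, where $E_{i,j}$ starts with $\varphi_i(P_j^R)\psi_i(P_j){*}$.
The gadget of order $h+1$ has the strings and probes
\begin{align*}
A'_j&=E_{1,j}E_{2,j}\cdots E_{K,j} && (j\in[1,m]),\\
P'_{i,j}&=E_{1,j}\cdots E_{i-1,j}\,\varphi_i(P_j^R)\,\psi_i(P_j) && (i\in[1,K],\ j\in[1,m]).
\end{align*}
The probes are listed in lexicographic order of $(i,j)$.
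By induction on $i$, the string $E_{1,j}\cdots E_{i,j}$ is a suffix of $Z_i$.
In particular, \emph{every $A'_j$ is a suffix of $Z_K$}.
The gadget of order $h$ has $K^h$ strings and $K^{h+1}$ probes.

\subsection{Overview of the Proofs}

For the lower bound, we concatenate the probes.
A probe of order $h+1$ contains one probe of order $h$ read backwards and another read forwards, so the number of phrases per probe doubles with the order.
Each $A'_j$ costs one truncation rule but serves $K$ probes.
With $K=2^\alpha$ and order $\alpha$, there are about $2^{\alpha^2}$ probes, each costing $O(1)$ rules and at least $2^\alpha$ phrases.

For the upper bound, Lemma~\ref{lem:substring} lets us consider a substring $X$ of a string $Y$.
We organize the phrases of $Y$ into one $K$-ary tree and the process of reading $X$ into another.
For $K$ about $2^{\sqrt{\lg z(Y)}}$, both trees have depth $O(\sqrt{\log z(Y)})$.
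We count the intervals of $Y$ that reading $X$ exposes, and show that descending one step in either tree costs only a constant factor.

\subsection{Basic Properties and Common Lemmas}

We call a pair $(X,Y)$ of nonempty strings, over any alphabet, a \emph{witness} if both $X$ and $X^R$ occur in $Y$.
One witness gives lower bounds for all five functions and all alphabets.

\begin{lemma}[Witness lemma]\label{lem:witness}
There is an absolute constant $C\ge1$ with the following property.
Let $(X,Y)$ be a witness with $z(Y)\le k_0$ and $|Y|\le\Lambda_0k_0$.
If $k\ge Ck_0$ and $\Lambda\ge\Lambda_0$, then $\Func(n,k,\sigma)\ge z(X)/(4Ck_0)$.
\end{lemma}
\begin{proof}
The hidden constants below do not depend on $C$.
Let $p=\lfloor k/(Ck_0)\rfloor\ge k/(2Ck_0)$, and take $p$ copies $(X_i,Y_i)$ of the witness over disjoint alphabets.
Put $\hat X=X_1\cdots X_p$ and $\hat Y=Y_1\cdots Y_p\hat X\hat X^R$.
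Then $z(\hat X)=p\,z(X)$, $z(\hat Y)\le p(k_0+2)$, and $|\hat Y|\le3p\Lambda_0k_0$.

We now change the alphabet.
Number the $q\le pk_0$ characters of $\hat Y$ from $0$, and write these numbers in base $\sigma$ with $\ell=\max\{1,\lceil\log_\sigma q\rceil\}\le\lceil\log_\sigma k\rceil$ digits.
For a digit string $w$ and a digit $d$, define $\pi(\varepsilon)=0$ and $\pi(wd)=0\,d\,\pi(w)\,d\,0$.
Let the morphism $g$ map the character with digit string $w$ to the codeword $11\,\pi(w)\,11$.
The codewords are distinct palindromes of equal length.
In a concatenation of codewords, $110$ occurs only at the starts of codewords.

The $q$ digit strings have at most $2q+\ell+1\in O(q)$ distinct prefixes.
Let $D$ list $\pi(w)$ for all these prefixes $w$ in order of length, followed by all codewords.
Each entry needs at most five phrases, so $z(D)\in O(q)$ and $|D|\in O(q\ell)$.
Put $\tilde X=g(\hat X)$ and $\tilde Y=D\,g(\hat Y)$.
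Since the codewords are palindromes, $(\tilde X,\tilde Y)$ is a witness.
It satisfies
\[
z(\tilde Y)\le z(D)+z(\hat Y)\in O(k/C),\qquad |\tilde Y|\in O(\ell|\hat Y|)\subseteq O(n/C).
\]

We claim that $z(\hat X)\le2z(\tilde X)$.
Fewer than $z(\tilde X)$ codewords of $\tilde X$ cross a phrase boundary, and we turn each of them into a one-character phrase of $\hat X$.
The whole codewords inside a phrase of $\tilde X$ have an earlier occurrence.
It starts with $110$ and is therefore aligned with the codewords, so they form one phrase of $\hat X$.
This proves the claim.

The strings $\tilde Y\tilde X$ and $\tilde Y\tilde X^R$ have length $O(n/C)$ and $O(k/C)$ phrases.
Also, $c(\tilde X)\le c(\tilde Y)+1$ and $\zrel(\tilde X)\le z(\tilde Y)+1$ are in $O(k/C)$.
Fix $C$ so that these lengths are at most $n$ and these sizes are at most $k$.
Deleting $\tilde Y$ from $\tilde Y\tilde X$, moving $\tilde Y$ to the end, and reversing $\tilde Y\tilde X^R$ all give strings that start with $\tilde X$.
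Thus $\Func(n,k,\sigma)\ge z(\tilde X)/k\ge p\,z(X)/(2k)\ge z(X)/(4Ck_0)$.
\end{proof}

The witness $(\mathtt a,\mathtt a)$, together with the trivial bound $\Func\ge1/k$ for $k<C$, shows that $\Func(n,k,\sigma)\in\Omega(1)$ whenever $\Lambda\ge1$.

The next lemma combines the standard elimination of truncations with the conversion of grammars to LZ-like factorizations~\cite{Rytter03,NOP21}.
A collage system \emph{relative to} a string $P$ may also use any substring of $P$ as an expansion, at the cost of one rule.

\begin{lemma}[Quadratic bound]\label{lem:quadratic}
If a collage system relative to $P$ with $c$ rules derives $W$, then $z(PW)-z(P)\in O(c^2)$.
\end{lemma}
\begin{proof}
Call the characters and the substrings of $P$, including $\varepsilon$, \emph{atoms}, and give them height $0$.
We build a grammar with rules $B\to B_1B_2^{\,r}B_3$, where $r\ge0$ and each $B_i$ is an atom or an earlier nonterminal.
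The height of $B$ is one more than the largest height of the $B_i$.

Suppose that $B$ has height $h\ge1$.
A prefix of $B$ is either a prefix of $B_1$ or of the form $B_1B_2^{\,r'}B'$, where $B'$ is a prefix of $B_2$ or $B_3$.
By induction, at most $h$ new rules give a symbol of height at most $h$ for this prefix.
Suffixes are symmetric.
A substring of $B$ either lies in one $B_i$ or has the form $B'B_2^{\,r'}B''$, where $B'$ is a suffix of $B_1$ or $B_2$ and $B''$ is a prefix of $B_2$ or $B_3$.
So at most $2h$ new rules give a symbol of height at most $h$ for any substring.
Translating the collage system rule by rule, its $i$-th expansion receives a symbol of height at most $i$, and we use at most $2c^2$ rules in total.

Now expand $W$ from left to right, replacing only the first occurrence of each nonterminal by its pieces $B_1,B_2,B_2^{\,r-1},B_3$ (or $B_1,B_3$ if $r=0$).
In $PW$, each nonempty atom, later occurrence of a nonterminal, or piece $B_2^{\,r-1}$ is a valid phrase.
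There are $O(c^2)$ of them.
\end{proof}

\section{Lower Bounds on the Sensitivity}

\subsection{Strings with Few Phrases}

A character $a\ne*$ is a \emph{record} of a probe if it occurs in that probe, and does so more often than in any earlier probe.
Its \emph{range} is the interval from its first to its last occurrence in the probe.

\begin{lemma}\label{lem:records}
In the gadget of order $h$, every probe has $2^h$ records with pairwise disjoint ranges.
\end{lemma}
\begin{proof}
For $h=0$, the character $\mathtt a$ is a record of every probe.
Consider a probe $P'_{i,j}$ of order $h+1$.
Characters of index $i$ do not occur in $Z_{i'}$ for $i'<i$, and hence they occur in no $E_{i',j'}$ or $P'_{i',j'}$ with $i'<i$.
It follows that, for every $j'$, both $a'_i$ and $a''_i$ occur in $P'_{i,j'}$ exactly as often as $a$ occurs in $P_{j'}$.
Thus every record $a$ of $P_j$ gives two records $a'_i$ and $a''_i$ of $P'_{i,j}$.
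Their ranges are the images of the range of $a$ in $\varphi_i(P_j^R)$ and in $\psi_i(P_j)$, respectively.
Disjoint ranges have disjoint images, so the count doubles.
\end{proof}

\begin{lemma}\label{lem:size}
There is a collage system with at most $(7\cdot2^h-3)K^h$ rules that has every string $A_f$ of the gadget of order $h$ as an expansion.
All its expansions have length at most $\ell_h$, where $\lg\ell_h\le3K^h(1+\lg K)$.
\end{lemma}
\begin{proof}
For $h=0$, four rules suffice, and we take $\ell_0=2K$.
Suppose that $c_h$ rules suffice for order $h$.
For each $i$, take one copy of the system with $\psi_i$ applied and one reversed copy with $\varphi_i$ applied.
In the latter, references to $*$ are redirected to the rule for $Z_{i-1}$.
Truncations remain truncations, because a morphism maps substrings to substrings.
Each $Z_i$ needs $2K^h-1$ further concatenations, and $Z_0$ needs one rule.
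Each of the $K^{h+1}$ strings $A'_j$ is a truncation of $Z_K$.
Hence $c_{h+1}\le2Kc_h+3K^{h+1}$, which gives the size bound.

The expansions created in step $i$ have length at most $2K^h\ell_h|Z_{i-1}|$, so we can take $\ell_{h+1}=(2K^h\ell_h)^K$.
Therefore
\[
\frac{\lg\ell_h}{K^h}\le\lg(2K)+\sum_{i\ge0}\frac{1+i\lg K}{K^i}\le3+3\lg K.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower_few}
Let $\Lambda\ge2$ and $u=\min\{k,\lg\Lambda\}$. Then $\Func(n,k,\sigma)\in\Omega(2^{\sqrt{\lg u}})$.
\end{theorem}
\begin{proof}
Let $\alpha\ge1$ and $K=2^\alpha$.
The gadget of order $\alpha$ has $m=K^{\alpha+1}=2^{\alpha^2+\alpha}$ probes.
With a new character $\#$, define $X=\#P_1\#P_2\cdots\#P_m$.

The range of a record $a$ of $P_j$ is a leftmost occurrence in $X$.
Indeed, any other occurrence lies inside one probe.
An earlier probe has too few copies of $a$, and an occurrence starting earlier in $P_j$ would start with $a$ before the first $a$ of $P_j$.
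Lemma~\ref{lem:records} and Property~\ref{pro:leftmost} give $z(X)\ge2^\alpha m$.

We obtain $X$ from the system of Lemma~\ref{lem:size} with at most $3m$ further rules, so at most $10m$ rules are used.
Since $\lg\ell_\alpha\le3K^\alpha(1+\alpha)\le3m$, every expansion has length at most $m2^{3m}\le2^{4m}$.
Let $Y$ list the expansions of this system and then those of the reversed system.
Then $(X,Y)$ is a witness with $|Y|\le20m\cdot2^{4m}$, and $z(Y)\le40m$ by Lemma~\ref{lem:list}.

The witness lemma with $k_0=40m$ and $\Lambda_0=2^{4m}$ gives $\Func(n,k,\sigma)\ge2^\alpha/(160C)$ whenever $40Cm\le u$.
The largest admissible $\alpha$ is $\sqrt{\lg u}-O(1)$.
If there is none, then $u$ is bounded and the bound $\Omega(1)$ suffices.
\end{proof}

\subsection{Strings with Many Phrases}

We use the following result, with the constants obtained in its proofs.

\begin{theorem}[Shibata and Fujie~\cite{SF26}]\label{thm:SF}
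For every power of two $m\ge8$, there are strings $B_{\mathrm{id}}$ and $B_\rho$ of length $m^2-1$ with $z(B_{\mathrm{id}}B_\rho)\le8m$, $z(B_\rho^R)\le8m$, and $z(B_\rho)\ge(m\lg m)/8$.
\end{theorem}

\begin{corollary}\label{cor:lower_many}
If $\Lambda\ge2$, then $\Func(n,k,\sigma)\in\Omega(\log\min\{k,\Lambda\})$.
\end{corollary}
\begin{proof}
Apply the witness lemma to $(B_\rho,\,B_{\mathrm{id}}B_\rho B_\rho^R)$ with $k_0=16m$ and $\Lambda_0=m$.
Take $m$ to be the largest power of two not exceeding $\min\{k/(16C),\Lambda\}$.
If this minimum is below $8$, the bound $\Omega(1)$ suffices.
\end{proof}

\section{Upper Bounds on the Sensitivity}

Sections~\ref{sec:tiles}--\ref{sec:phrases} prove the following theorem.

\begin{theorem}\label{thm:upper_few}
If $X$ is a substring of $Y$, then $z(X)\in O\bigl(z(Y)\cdot2^{16\sqrt{\lg z(Y)}}\bigr)$.
\end{theorem}

We may assume $z(Y)\ge2$.
Let $\lambda=\lceil\sqrt{\lg z(Y)}\,\rceil$, $K=2^\lambda$, and $N=K^\lambda$.
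Then $z(Y)\le N\le K^2z(Y)$.

\subsection{Groups, Cells, and Tiles}\label{sec:tiles}

Let $S_0$ list the distinct characters of $Y$.
Append $N-z(Y)$ characters of $S_0$ to $S_0Y$, each as one phrase.
We obtain a string $S=S_0F_1\cdots F_N$ in which every $F_j$ has an occurrence starting at a position $s_j<n_{j-1}$, where $n_j=|S_0F_1\cdots F_j|$.
All intervals below are intervals of positions of $S$.
For $x\in[0,n_j]$, define
\[
\tau_j(x)=\begin{cases}x&\text{if }x<n_{j-1},\\ s_j+\bigl((x-n_{j-1})\bmod(n_{j-1}-s_j)\bigr)&\text{otherwise.}\end{cases}
\]
Then $S[\tau_j(x)]=S[x]$ for $x<n_j$.
For $i\le j$, let $\tau_{j,i}=\tau_{i+1}\circ\cdots\circ\tau_j$, which is the identity if $i=j$.
The \emph{breaks} of $\tau_j$ are the points $n_{j-1}+r(n_{j-1}-s_j)$ for integers $r\ge0$.

Define sets of \emph{cuts} by
\[
C_{b,b}=\{0,n_b\},\qquad C_{j-1,b}=\tau_j(C_{j,b})\cup\{s_j,n_{j-1}\}\quad(1\le j\le b).
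\]
The set $C_{j,b}$ contains $0$ and $n_j$, and it cuts $[0,n_j)$ into at most $2(b-j)+1$ half-open intervals, called its \emph{cells}.
By induction, $C_{j,b}\subseteq C_{j,b'}$ whenever $j\le b\le b'$.

\begin{lemma}\label{lem:split}
Let $i\le j\le b$, and let $\Pi$ be a partition of $[0,n_i)$ into intervals that refines the cells of $C_{i,b}$.
Every cell of $C_{j,b}$ splits into intervals that $\tau_{j,i}$ translates onto members of $\Pi$.
These intervals start exactly at the positions mapped to left endpoints of members of $\Pi$.
\end{lemma}
\begin{proof}
Cut a cell of $C_{j,b}$ at the breaks of $\tau_j$.
On each part, $\tau_j$ is a translation.
Each endpoint of the image of a part is $s_j$, $n_{j-1}$, or the image of an endpoint of the cell.
So this image is a union of cells of $C_{j-1,b}$.
Iterate down to $i$ and then refine to $\Pi$.
The last statement is immediate.
\end{proof}

\paragraph*{Groups}
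A \emph{group} of depth $d\in[0,\lambda]$ is a range $G=(a,b]$ of phrase numbers in $(0,N]$ such that $b-a=K^{\lambda-d}$ divides $a$.
The root is $(0,N]$, and the leaves are the groups of depth $\lambda$.
A non-leaf group has \emph{boundaries} $j_i=a+i(b-a)/K$ for $i\in[0,K]$ and \emph{children} $G_i=(j_{i-1},j_i]$ for $i\in[1,K]$.
The boundaries with $0<i<K$ are \emph{inner}.

Each $j\in[1,N-1]$ is an inner boundary of exactly one group.
If that group ends at $b$, let $\Pi_j$ be the set of cells of $C_{j,b}$.
Let $\Pi_0$ partition $[0,n_0)$ into single positions.
For every group $(a,b]$, the partition $\Pi_a$ refines the cells of $C_{a,b}$.
This is clear for $a=0$, and otherwise the group with inner boundary $a$ ends at or after $b$.

\paragraph*{Cells and Tiles of a Group}
Let $G=(a,b]$ be a non-leaf group.
Its \emph{level-$i$ cells} are the members of $\Pi_{j_i}$ for $i<K$, and its only level-$K$ cell is $[0,n_b)$.
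By Lemma~\ref{lem:split}, $[0,n_b)$ splits into intervals that $\tau_{b,j_i}$ translates onto level-$i$ cells.
These are the \emph{level-$i$ tiles} of $G$.
A tile has the same content as its cell.
For a leaf, we define only the level-$0$ tiles, in the same way from $\Pi_a$.
Applying Lemma~\ref{lem:split} to $j_{i-1}\le j_i\le b$ gives the following.

\begin{property}\label{pro:tiles}
For $i\in[1,K]$, each level-$i$ cell of $G$ is a union of level-$0$ tiles of $G_i$.
Each level-$i$ tile of $G$ is a union of level-$(i-1)$ tiles of $G$, which $\tau_{b,j_i}$ translates onto these level-$0$ tiles of $G_i$.
\end{property}

At each level $i\ge1$, the group $G$ has at most $2(b-a)$ cells.
Hence \emph{the groups of one depth have at most $2KN$ cells of positive level in total}.

\subsection{Known Intervals}

Let $\theta=\lambda+2$, $\tmax=K^\theta=K^2N$, and $R=\lfloor z(X)/\tmax\rfloor$.
Our goal is to bound $R$, so we may assume $R\ge1$.
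For a \emph{time} $t\in[0,\tmax]$, let $X_t$ be the prefix of $X$ formed by its first $tR$ LZ phrases.
Thus $z(X_t)=tR$.
An interval is \emph{seen} at time $t$ if its content occurs in $X_t$.

For each group, we define which nonempty intervals are \emph{known} for it at time $t$.
Fix an occurrence of $X$ in $S$, starting at $x_0$.
For the root, the known intervals are the subintervals of $[x_0,x_0+|X_t|)$.
For a child $G_i$ of $G=(a,b]$, they are the subintervals of the following intervals:
\begin{itemize}
\item[(K1)] the level-$i$ cells of $G$ that are seen at time $t$;
\item[(K2)] the images $\tau_{b,j_i}(U')$, where $U'$ is known for $G$ at time $t$ and is a union of level-$(i-1)$ tiles inside one level-$i$ tile of $G$.
\end{itemize}
A known interval is \emph{maximal} if no other interval known for the same group at the same time contains it.
Induction on the depth and Property~\ref{pro:tiles} give the following.

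\begin{property}\label{pro:known}
Known intervals stay known at later times, and they are seen.
A maximal known interval for a group is a union of level-$0$ tiles of that group.
A known interval for $G_i$ lies in one level-$i$ cell of $G$.
\end{property}

\subsection{Counting the Known Intervals}

For $r\in[0,\theta]$, the \emph{epochs of rank $r$} are the time ranges $(vK^r,(v+1)K^r]$ in $(0,\tmax]$ with integer $v$.
For an epoch $J=(t,t']$, let $\New(G,J)$ be the set of intervals that are maximal for $G$ at time $t'$ and not known for $G$ at time $t$.
Define
\[
M(d,r)=\sum_{G\text{ of depth }d}\ \sum_{J\text{ of rank }r}|\New(G,J)|,\qquad M(d,\theta+1)=0.
\]
The next recurrence is the core of the proof.

\begin{lemma}\label{lem:recurrence}
For $0\le d<\lambda$ and $0\le r\le\theta$,
\[
M(d+1,r)\le3M(d,r)+M(d+1,r+1)+4\tmax.
\]
\end{lemma}
\begin{proof}
The left side counts triples $(G_i,J,V)$, where $G=(a,b]$ has depth $d$, the epoch $J$ has rank $r$, and $V\in\New(G_i,J)$.
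Let $I$ be the level-$i$ cell of $G$ containing $V$.
If $r<\theta$, let $J^+$ be the epoch of rank $r+1$ containing $J$.
We distinguish four cases.

\emph{Case 1: $V$ is a prefix or suffix of $I$, and either $r=\theta$ or $I$ is seen at the end of $J^+$.}
By (K1), $I$ is not seen at the start of $J$.
So if $r<\theta$, then $J^+$ is the epoch of its rank in which $I$ becomes seen.
In either event, $I$ leaves at most $K$ choices for $J$.
At the end of $J$, at most one maximal interval is a prefix of $I$, and at most one is a suffix.
This case has at most $2K\cdot2KN=4\tmax$ triples.

Outside Case 1 we have $V\ne I$, because known intervals are seen.
Hence $V=\tau_{b,j_i}(U')$ for some $U'$ as in (K2), inside a level-$i$ tile $Q$ whose cell is $I$.
Choose an interval $U\supseteq U'$ that is maximal for $G$ at the end of $J$.
If $U$ were known at the start of $J$, then $V$ would be too.
Thus $U\in\New(G,J)$.
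Since $V$ is maximal, $U'$ is the union of \emph{all} level-$(i-1)$ tiles contained in $U\cap Q$.
In particular, $U$, $i$, and $Q$ determine $V$.

\emph{Case 2: $V$ is neither a prefix nor a suffix of $I$.}
The two level-$(i-1)$ tiles adjacent to $U'$ lie in $Q$ and are not contained in $U$.
So $U$ is a proper subinterval of $Q$, and $i$ is the least level of which $U$ contains no tile.
Hence $U$ determines $i$ and $Q$, and this case has at most $M(d,r)$ triples.

In the remaining cases, $r<\theta$, the interval $V$ is a proper prefix or suffix of $I$, and $I$ is not seen at the end of $J^+$.
We treat prefixes, as suffixes are symmetric.
Let $Q'\subseteq Q$ be the level-$(i-1)$ tile following $U'$.
It is not contained in $U$, so it contains the position $y$ just after $U$.

\emph{Case 3: $Q'$ is seen at the end of $J^+$.}
The tiles containing $y$ are nested, and a subinterval of a seen interval is seen.
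Since $Q$ has the same content as $I$, it is the tile of least level that contains $y$ and is not seen at the end of $J^+$.
So $J$ and $U$ determine $i$ and $Q$.
Counting suffixes as well, this case has at most $2M(d,r)$ triples.

\emph{Case 4: $Q'$ is not seen at the end of $J^+$.}
We claim that $V$ is still maximal for $G_i$ at the end of $J^+$.
By Property~\ref{pro:known}, a larger maximal interval would lie in $I$ and contain the level-$0$ tile of $G_i$ that follows $V$.
That tile would then be seen, but it has the same content as $Q'$.
This proves the claim, so $V\in\New(G_i,J^+)$.
The pair $(G_i,V)$ determines $J$ as the epoch in which $V$ becomes known.
Counting prefixes and suffixes together, this case has at most $M(d+1,r+1)$ triples.
\end{proof}

For $t\in[1,\tmax]$, let $\mu_t=\sum_G|\New(G,(t-1,t])|$, where the sum is over all groups.

\begin{lemma}\label{lem:mu}
$\sum_t\mu_t\le5^{2\lambda+3}\,\tmax$.
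\end{lemma}
\begin{proof}
The root has one new interval per epoch, so $M(0,r)\le\tmax$.
By Lemma~\ref{lem:recurrence} and induction on $d+\theta-r$, we obtain $M(d,r)\le4\tmax\cdot5^{d+\theta-r}$.
Sum over $d\in[0,\lambda]$ with $r=0$.
\end{proof}

\subsection{From Known Intervals to Phrases}\label{sec:phrases}

For each $j\in[0,N)$, fix a balanced binary tree whose leaves are the members of $\Pi_j$ in order.
A \emph{span} of $\Pi_j$ is the union of the leaves below one node.
Since $|\Pi_j|\le2N$, any union of consecutive members of $\Pi_j$ splits into $O(\log N)=O(\lambda^2)\subseteq O(K)$ spans.
Let $\nu_t$ be the number of spans, over all $j$, that are seen at time $t$ but not at time $t-1$.
Then
\begin{equation}\label{eq:nu}
\sum_t\nu_t\le2\sum_j|\Pi_j|\le2(N+2\lambda KN)\in O(\tmax).
\end{equation}

\begin{lemma}\label{lem:rebuild}
For every $t\in[1,\tmax]$, we have $\sqrt R\in O(K\mu_t+\nu_t)$.
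\end{lemma}
\begin{proof}
Call the intervals counted by $\mu_t$ and the spans counted by $\nu_t$ \emph{items}.
We build a collage system relative to $X_{t-1}$ that has the content of every item as an expansion.
For $j=0,1,\dots,N$, we first handle the items of the groups ending at $j$, from smaller groups to larger ones.
If $j<N$, we then handle the items that are spans of $\Pi_j$, from shorter to longer.

We use two observations.
An interval known for $G$ at time $t$ is either seen at time $t-1$ or contained in an item of $G$.
A span seen at time $t$ is either seen at time $t-1$ or is an item.
In both situations, one rule suffices once the relevant item has been handled.
There are three kinds of items.

\emph{A span of $\Pi_j$.}
If it is not a leaf of its tree, it is the concatenation of two shorter spans seen at time $t$.
If it is a member of $\Pi_0$, it is a character.
Otherwise, $j$ is an inner boundary $j_i$ of a group $G$, and the span is a seen level-$i$ cell of $G$.
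By (K1), it is known for $G_i$, which ends at $j$.
In each case, $O(1)$ rules suffice.

\emph{An item $U$ of a non-leaf group $G$.}
By Property~\ref{pro:known}, $U$ is a union of level-$0$ tiles.
Label each position of $U$ with the largest $i\le K$ such that its level-$(i-1)$ tile is contained in $U$.
For $i<K$, positions with label $i$ lie in level-$i$ tiles that meet $U$ without being contained in it.
There are at most two such tiles, and there is only one tile of level $K$.
Inside each of these tiles, the positions with label $i$ form an interval $U'$ as in (K2).
Hence the content of $U$ is a concatenation of the contents of at most $2K$ intervals known for children of $G$.
This needs $O(K)$ rules.

\emph{An item $U$ of a leaf $(j-1,j]$.}
Cut $U$ at the breaks of $\tau_j$.
The breaks are mapped to the cut $s_j$, so every part is a union of level-$0$ tiles.
Thus $\tau_j$ translates each part onto a union of consecutive members of $\Pi_{j-1}$.
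All parts except possibly the first and the last have the same image $[s_j,n_{j-1})$.
So there are at most three distinct images, and all are seen at time $t$.
Each splits into $O(K)$ seen spans of $\Pi_{j-1}$.
With one power rule, $O(K)$ rules suffice.

The system has $O(K\mu_t+\nu_t)$ rules, and the item of the root has content $X_t$.
One more truncation derives the string $W$ with $X_t=X_{t-1}W$.
Since $R=z(X_t)-z(X_{t-1})$, the claim follows from Lemma~\ref{lem:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper_few}]
Sum the bound of Lemma~\ref{lem:rebuild} over $t$, and apply Lemma~\ref{lem:mu} and~\eqref{eq:nu}.
This gives $\tmax\sqrt R\in O(K5^{2\lambda}\tmax)$, so $R\in O(K^25^{4\lambda})$.
As $\tmax=K^2N\le K^4z(Y)$, we obtain
\[
z(X)<(R+1)\tmax\in O\bigl(K^65^{4\lambda}z(Y)\bigr)\subseteq O\bigl(2^{16\lambda}z(Y)\bigr).
\]
Finally, $\lambda<\sqrt{\lg z(Y)}+1$.
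\end{proof}

\subsection{A Bound in Terms of the Length and the Alphabet}

The following is a form of the known bound on $z$ by substring complexity~\cite{RRRS13,KNP23}.
We include its short proof.

\begin{lemma}\label{lem:upper_many}
If $\Lambda\ge2$, then $\Func(n,k,\sigma)\in O(\log\Lambda)$.
\end{lemma}
\begin{proof}
Let $X$ be the string in the numerator, so $|X|\le n$.
By Lemma~\ref{lem:substring} and Property~\ref{pro:leftmost}, $X$ has $O(kw)$ distinct substrings of each length $w$.

Consider the phrases of $X$ with length in $[w,2w)$.
For all but $O(1)$ of them, the $w$ windows of length $3w$ that start at the phrase or at one of the $w-1$ preceding positions fit inside $X$.
Each such window contains the phrase and the next character, so it is a leftmost occurrence.
The windows start at distinct positions and thus have distinct contents.
Hence there are $O(k)$ phrases with length in $[w,2w)$.

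The phrases extended by their next characters are pairwise distinct strings.
So at most $2k+1$ phrases are shorter than $\max\{1,\lfloor\log_\sigma k\rfloor\}$.
At most $k$ phrases have length $n/k$ or more.
The remaining lengths are covered by $O(\log\Lambda)$ ranges $[w,2w)$.
\end{proof}

\section{Tight Bounds on the Sensitivity}

We now combine the lower and upper bounds.

\begin{theorem}[Sensitivity in Terms of the Number of Phrases]\label{thm:few}
For all $n,k,\sigma\ge2$, we have $\Func(n,k,\sigma)\in O(2^{16\sqrt{\lg k}})$.
If $n\ge4^k$, then $\Func(n,k,\sigma)\in\Omega(2^{\sqrt{\lg k}})$.
Moreover, for fixed $a\ge1$ and sufficiently large $k\le(\lg n)^a$,
\[
\Func(n,k,\sigma)\in2^{\Theta(\sqrt{\log k})},
\]
with constants depending only on $a$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:substring} and Theorem~\ref{thm:upper_few}.
If $n\ge4^k$, then $\lg\Lambda\ge k$.
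If $k\le(\lg n)^a$, then $\lg\Lambda\ge k^{1/a}-2\lg k\ge k^{1/(2a)}$ for large $k$.
In both cases, Theorem~\ref{thm:lower_few} gives the lower bound.
\end{proof}

\begin{theorem}[Sensitivity for Every Alphabet]\label{thm:many}
Fix $\epsilon>0$. For all $\sigma\ge2$ and $k\ge n^\epsilon$ with $\Lambda\ge2$,
\[
\Func(n,k,\sigma)\in\Theta\left(\log\frac{n}{k\lceil\log_\sigma k\rceil}\right),
\]
with constants depending only on $\epsilon$.
\end{theorem}
\begin{proof}
Since $k\ge n^\epsilon\ge\Lambda^\epsilon$, Corollary~\ref{cor:lower_many} matches Lemma~\ref{lem:upper_many}.
\end{proof}

\begin{corollary}[Binary Strings]
Over binary strings of length exactly $n$, the multiplicative sensitivities of $z$ to prefix deletion, reversal, and rotation are $\Theta(\log n)$.
So are the maxima of $z/c$ and $z/\zrel$.
\end{corollary}
\begin{proof}
The upper bounds are in~\cite{SF26}.
Theorem~\ref{thm:many} with $\sigma=2$ and $k=\lceil\sqrt n\,\rceil$ gives instances of length at most $n$, with denominators at most $k$ and numerators $\Omega(k\log n)$.
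For rotation, we use the instance for prefix deletion and $z(TS)\ge z(T)$.
Pad the instances with zeros, on the left for the three operations and on the right for the two ratios.
The denominators grow by $O(1)$, and the lower bounds on the numerators are preserved.
\end{proof}

For $k$ between $\operatorname{polylog}n$ and $n^\epsilon$, all four bounds (Theorems~\ref{thm:lower_few} and~\ref{thm:upper_few}, Corollary~\ref{cor:lower_many}, and Lemma~\ref{lem:upper_many}) remain valid, but they do not match in general.
We leave this range open, together with the best constant in the exponent, which lies between $1$ and $16$.

\end{document}
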